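\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=8em]{geometry}
\usepackage{amssymb,mathrsfs,enumitem}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate]{label=(\roman*)}

\theoremstyle{plain}
\newtheorem{theointro}{Theorem}
\renewcommand{\thetheointro}{\Alph{theointro}}
\newtheorem{theo}{Theorem}[subsection]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rO}{\mathrm{O}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sC}{\mathscr{C}}
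\newcommand{\sE}{\mathscr{E}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\ud}{{\underline{d}}}
\newcommand{\uz}{{\underline{0}}}
\newcommand{\Db}{\mathrm{D}^{\mathrm{b}}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Inf}{Inf}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\FS}{FS}

\title{Bi-orbital sheaves and factorisation through parabolic induction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short geometric proof of a theorem of W.~Liu: the bi-orbital sheaves on a $\Z/m$-graded Lie algebra are the simple summands of the parabolic inductions of bi-orbital supercuspidal sheaves. The main step shows that morphisms between complexes induced along spirals of opposite signs factor through parabolic induction. The proof requires no Hecke algebra, no block decomposition and no form of the generalised Springer correspondence.
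\end{abstract}

\maketitle

\section*{Introduction}

\subsection*{Bi-orbital sheaves on graded Lie algebras}
Consider a connected reductive group $G$ over $\C$ together with a homomorphism $\theta:\mu_m\to\Aut(G)$, and write $\fg=\bigoplus_{\underline n\in\Z/m}\fg_{\underline n}$ for the resulting grading of its Lie algebra. The group $G_\uz=(G^\theta)^\circ$ acts on each graded piece. Fix $\ud\in\Z/m$. A simple $G_\uz$-equivariant perverse sheaf on $\fg_\ud$ is \emph{bi-orbital} if both it and its Fourier--Sato transform are supported on nilpotent elements. Lusztig asked for a description of these sheaves \cite[0.6(a)]{Lus11}. They also appear in Grojnowski's parametrisation of the simple modules of affine Hecke algebras at roots of unity \cite{Gro}.

Liu \cite{Liu} described them in terms of \emph{supercuspidal pairs}. These are the irreducible equivariant local systems on nilpotent orbits whose extension by zero is killed by all proper parabolic restrictions. His proof starts from the block decomposition of Lusztig--Yun \cite{LY} and reduces to almost simple groups. It then passes to modules over a degenerate double affine Hecke algebra \cite{LiuGS}, and applies a description of the kernel of the algebraic Knizhnik--Zamolodchikov functor \cite{LiuKZ}. A separate structure theorem for supercuspidal pairs is also required.

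\subsection*{Main results}
The purpose of this article is to prove Liu's theorem \cite[Theorem C]{Liu} directly, for all $G$, $\theta$ and $\ud$.

\begin{theointro}[=Theorem~\ref{theo:main}]\label{theo:A}
A simple $G_\uz$-equivariant perverse sheaf $\sF$ on the nilpotent cone of $\fg_\ud$ is bi-orbital if and only if the following holds. There are a $\theta$-stable parabolic subgroup $Q\subseteq G$, a $\theta$-stable Levi factor $M\subseteq Q$ and a supercuspidal pair $(\rO,\sS)$ on $\fm_\ud$ such that $\IC(\sS)$ is bi-orbital and $\sF$ is a direct summand of the perverse cohomology of $\Ind^{\fg_\ud}_{\fq_\ud}\IC(\sS)$.
\end{theointro}

Every cocharacter $\alpha=(\lambda,c)$ of $G_\uz\times\C^\times$ defines an induction functor $\Ind_\alpha$. We call $c$ the \emph{level} of $\alpha$. Level zero gives parabolic induction, and the other levels give the spiral inductions of \cite{LY}. A sheaf with nilpotent support is a summand of a complex induced at positive level. The Fourier--Sato transform changes the sign of the level, so a bi-orbital sheaf is also a summand of a complex induced at negative level. In both cases we may induce from a \emph{cuspidal datum}, that is, from a simple sheaf which is not itself induced (Definition~\ref{defi:cusp}). Now a segment joining a positive level to a negative level has to cross level zero, and morphisms factor accordingly.

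\begin{theointro}[=Theorem~\ref{theo:fact}]\label{theo:B}
Let $(\alpha,\sA)$ and $(\beta,\sB)$ be cuspidal data of positive and of negative level respectively. Every morphism $\Ind_\alpha\sA\to\Ind_\beta\sB[n]$ is a sum of morphisms each of which factors through a parabolically induced complex. The parabolic subgroups involved are attached to the points of level zero on the segments joining $\alpha$ to the Weyl conjugates of $\beta$.
\end{theointro}

We apply this to the identity morphism of a bi-orbital sheaf. If $\alpha$ can be moved so that these points are not central in $G$, the sheaf is a summand of a proper parabolic induction. If it cannot, the sheaf is supercuspidal. Theorem~\ref{theo:A} follows by induction on $\dim G$. Besides the six operations and basic Lie theory, the only inputs are the decomposition theorem, Braden's theorem and the formal properties of the Fourier--Sato transform. No result of \cite{Liu}, \cite{LY} or \cite{Lus95} is assumed.

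\subsection*{Related works}
Another approach to the crucial case is provided by Liu--Tsai--Vilonen--Xue. Their result \cite[Theorem A]{LTVX} implies that a cuspidal bi-orbital sheaf is clean and comes from a distinguished orbit. That work treats character sheaves with arbitrary support, using the Lusztig--Yun theory and a construction called semi-orthogonal approximation. The ungraded situation is treated in \cite{Mir}.

Several of our ingredients have earlier sources. Spirals of both signs are due to Lusztig--Yun, and comparing the two signs is already the starting point of Liu's proof. The statements of \S\ref{sec:cusp} are weak forms of results of \cite{Lus95,LY}, for which we give short independent proofs. For the link between cleanness and orthogonality, compare \cite{Ost}. Filtering morphisms by relative position and multiplying leading terms is a classical method \cite{Lus88,CG}, which is also used in \cite{LiuGS}; a general Mackey filtration is constructed in \cite{BH}. The idea of following a straight line in the space of cocharacters comes from Webster's bases of Steinberg algebras \cite{Web1,Web2}. What we add is the use of such a line between levels of opposite signs, and the resulting proof of Theorem~\ref{theo:A}.

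\section*{Convention}
Varieties and coefficients are complex. We write $\Db_H(X)$ for the equivariant constructible derived category \cite{BL}, $\Hom^\bullet_H$ for its graded morphism spaces and $\DD$ for Verdier duality. Local systems and perverse sheaves are always equivariant. A simple perverse sheaf \emph{occurs} in a complex if one of its shifts is a direct summand of that complex. A graded vector space is \emph{even} if it vanishes in odd degrees. We freely use two facts from \cite{BL}. First, restriction to the base point identifies $\Db_H(H/H'\times X)$ with $\Db_{H'}(X)$. Second, forgetting the equivariance from a group to a Levi factor is fully faithful.

\section{Reminder on graded Lie algebras and induction}
This section fixes the notation and states the standard results on which we rely.

\subsection{Cocharacters}
Put $K=G_\uz$, $\fk=\fg_\uz$ and $V=\fg_\ud$. Let $\alpha=(\lambda,c)$ be a cocharacter of $K\times\C^\times$. Its \emph{level} is $c\in\Z$. We identify cocharacters of $K$ with those of level zero, and we write commuting cocharacters additively. Let $\alpha$ act on $K$ and $\fk$ through conjugation by $\lambda$, and on $V$ by
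\[
t\cdot v=t^{-c}\Ad_{\lambda(t)}v .
\]
The symbols $V^{\alpha=i}$, $V^{\alpha>0}$, $\fk^{\alpha\ge0}$, etc.\ denote sums of weight spaces. We abbreviate $V^\alpha=V^{\alpha=0}$ and $\fk^\alpha=\fk^{\alpha=0}$. Let $K^\alpha$, $U^\alpha$ and $P^\alpha=K^\alpha U^\alpha$ be the connected subgroups of $K$ with Lie algebras $\fk^\alpha$, $\fk^{\alpha>0}$ and $\fk^{\alpha\ge0}$. The parabolic subgroup $P^\alpha$ preserves $V^{\alpha\ge0}$ and acts through $K^\alpha$ on its quotient $V^\alpha$.

If $c\ne0$, then $V^\alpha$ consists of nilpotent elements. If $\alpha$ fixes $x\in V$, then the map $\fk\to V$, $y\mapsto[y,x]$, is $\alpha$-equivariant. The next lemma is the graded Jacobson--Morozov theorem; the case $\alpha=0$ is allowed.

\begin{lemm}\label{lemm:JM}
Let $x\in V^\alpha$ be nilpotent. There is a cocharacter $\nu$ of $K^\alpha\times\C^\times$, of level $2$, which fixes $x$ and satisfies
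\[
[\fk^{\nu=i},x]=V^{\nu=i}\qquad\text{for all } i\ge0 .
\]
The same equalities hold for $(\fk^\alpha,V^\alpha)$ in place of $(\fk,V)$. Moreover, $K^\alpha$ has finitely many nilpotent orbits in $V^\alpha$.
\end{lemm}
\begin{proof}
Grade $\fg$ by $\Z/m\times\Z$ using $\theta$ and $\lambda$, so that $x$ is homogeneous. Complete $x$ to an $\mathfrak{sl}_2$-triplet $(x,h',f')$, and let $h\in\fk^\alpha$ be the component of $h'$ of degree zero. Then $[h,x]=2x$ and $h\in[x,\fg]$. By Morozov's lemma \cite[VIII, \S11]{Bou}, $(x,h)$ extends to a triplet. Hence $h=\mathrm d\iota(1)$ for a cocharacter $\iota$ of $K^\alpha$. Put $\nu=(\iota,2)$. For $i\ge0$, bracketing with $x$ maps the $i$-eigenspace of $h$ in $\fg$ onto the $(i+2)$-eigenspace. Taking homogeneous components gives the equalities.

Homogeneity also gives $[\fg,x]\cap V^\alpha=[\fk^\alpha,x]$. Thus every $K^\alpha$-orbit in the intersection of $V^\alpha$ with a nilpotent $G$-orbit is open in that intersection. Finiteness follows.
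\end{proof}

We say that such a $\nu$ is \emph{adapted} to $x$. Its existence shows that nilpotent orbits are stable under dilations.

\subsection{Induction and restriction}
Consider the maps $V^\alpha\xleftarrow{\,p\,}V^{\alpha\ge0}\xrightarrow{\,i\,}V$. Put $X^\alpha=K/P^\alpha$ and let $\pi_\alpha:X^\alpha\times V\to V$ be the projection. For $\sA\in\Db_{K^\alpha}(V^\alpha)$, set
\[
\Inf_\alpha\sA=i_*p^*\sA\in\Db_{P^\alpha}(V),
\]
and let $\widetilde\sA$ be the corresponding object of $\Db_K(X^\alpha\times V)$. We define
\[
\Ind_\alpha\sA=\pi_{\alpha*}\widetilde\sA,\qquad
\Res_\alpha\sE=p_!i^*\sE\,[2\dim V^{\alpha>0}].
\]
Since $p$ is a vector bundle, there are adjunctions
\begin{equation}\label{eq:adj}
\Hom^\bullet_K(\sE,\Ind_\alpha\sA)\cong\Hom^\bullet_{P^\alpha}(\sE,\Inf_\alpha\sA)\cong\Hom^\bullet_{K^\alpha}(\Res_\alpha\sE,\sA).
\end{equation}
The adjunction between $\Res_\alpha$ and $\Inf_\alpha$ holds equally for complexes which are equivariant only under a subgroup of $K^\alpha$.

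Given a cocharacter $\nu$ of $K^\alpha\times\C^\times$, the same definitions applied to $(K^\alpha,V^\alpha)$ yield functors $\Ind^\alpha_\nu$ and $\Res^\alpha_\nu$. For $N\gg0$, the sign of a weight of $N\alpha+\nu$ is that of the $\alpha$-weight if this is non-zero, and that of the $\nu$-weight otherwise. Hence
\begin{equation}\label{eq:trans}
K^{N\alpha+\nu}=K^\alpha\cap K^\nu,\qquad V^{N\alpha+\nu}=V^\alpha\cap V^\nu,\qquad
\Ind_{N\alpha+\nu}\cong\Ind_\alpha\circ\Ind^\alpha_\nu ,
\end{equation}
the last isomorphism being given by base change.

\subsection{Parabolic induction and supercuspidal pairs}\label{subsec:parab}
A cocharacter $\mu$ of $K$ defines a $\theta$-stable parabolic subgroup $Q\subseteq G$ with Lie algebra $\fg^{\mu\ge0}$ and $\theta$-stable Levi factor $M=Z_G(\mu)$. We have $(K^\mu,V^\mu)=(M_\uz,\fm_\ud)$. Up to shifts, $\Ind_\mu$ and $\Res_\mu$ are the parabolic induction $\Ind^{\fg_\ud}_{\fq_\ud}$ and the parabolic restriction. The subgroup $Q$ is proper exactly when $\mu$ is not central in $G$.

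Conversely, a $\theta$-stable parabolic subgroup $Q$ contains a $\theta$-stable maximal torus \cite[7.5]{St}, and hence a $\theta$-stable Levi factor $M$. Every such pair $(Q,M)$ comes from a cocharacter of $K$: take a cocharacter of the centre of $M$ which defines $Q$, and add up its $\theta$-translates.

\begin{defi}[\cite{Liu}]\label{defi:super}
Let $\sS$ be an irreducible local system on a nilpotent $K$-orbit $j:\rO\hookrightarrow V$. The pair $(\rO,\sS)$ is \emph{supercuspidal} if
\[
\rH^\bullet_c\bigl(\rO\cap(z+\fv_\ud),\sS\bigr)=0
\]
for all proper $\theta$-stable parabolic subalgebras $\fq\subset\fg$, with nil-radical $\fv$, and all $z\in\fq_\ud$.
\end{defi}

By base change, this says that $\Res_\mu j_!\sS=0$ for each cocharacter $\mu$ of $K$ which is not central in $G$.

\subsection{Three standard results}\label{subsec:inputs}
\emph{The decomposition theorem} \cite[6.2.5]{BBD}, \cite[\S5.3]{BL}. Under an equivariant projective morphism, the direct image of the intersection complex of a local system with finite monodromy is a direct sum of shifts of simple perverse sheaves. An equivariant local system on an orbit has finite monodromy. Therefore $\Ind_\alpha$ and $\Ind^\alpha_\nu$ send simple perverse sheaves with nilpotent support to semisimple complexes.

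\smallskip
\emph{Braden's theorem} \cite[Theorem 1]{Bra}. Let $\C^\times$ act linearly on a vector space $Y$, and let $Y^0\xleftarrow{p^\pm}Y^\pm\xrightarrow{i^\pm}Y$ be the attracting and repelling diagrams. For every $\C^\times$-equivariant complex $\sE$, we have $p^+_!(i^+)^*\sE\cong p^-_*(i^-)^!\sE$. In particular, $p^+_!(i^+)^*\sE=0$ if and only if $p^-_!(i^-)^*\DD\sE=0$.

\smallskip
\emph{The Fourier--Sato transform} \cite[\S3.7, \S10.3]{KS}, \cite[\S6]{Bry}. For a vector bundle and its dual, $\FS$ is an equivalence between the categories of monodromic complexes, and it is perverse exact once suitably shifted. It commutes with direct images along proper maps of the base. For a linear map $f$ with transpose ${}^tf$, it exchanges $f_!$ with $({}^tf)^*$ and $f^*$ with $({}^tf)_!$, up to shifts.

Identify $V^*$ with $\fg_{-\ud}$ by a non-degenerate invariant form. For $\alpha=(\lambda,c)$ and $\alpha'=(\lambda,-c)$, the annihilators of $V^{\alpha\ge0}$ and $V^{\alpha>0}$ are $(V^*)^{\alpha'>0}$ and $(V^*)^{\alpha'\ge0}$. The above rules and base change thus give, up to shifts,
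\begin{equation}\label{eq:FS}
\FS\circ\Ind_{(\lambda,c)}\cong\Ind_{(\lambda,-c)}\circ\FS,\qquad
\FS\circ\Res_{(\lambda,c)}\cong\Res_{(\lambda,-c)}\circ\FS .
\end{equation}

An equivariant complex with nilpotent support is monodromic. We call it \emph{bi-orbital} if its transform also has nilpotent support. The simple constituents of the perverse cohomology of a bi-orbital complex are again bi-orbital. For $\mu$ of level zero, an element of $V^{\mu\ge0}$ is nilpotent if and only if its image in $V^\mu$ is. Together with \eqref{eq:FS}, this proves:

\begin{lemm}\label{lemm:preserve}
Parabolic induction and restriction preserve bi-orbital complexes.\qed
\end{lemm}

\section{Cuspidal data}\label{sec:cusp}
We show that a bi-orbital sheaf is induced from a cuspidal datum at levels of both signs, and that cuspidal data are clean.

\subsection{Induction from a nilpotent element}

\begin{lemm}\label{lemm:occur}
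Let $x\in V^\alpha$ be nilpotent and let $\sL$ be an irreducible local system on $\rO=K^\alpha x$. Let $\nu$ be a cocharacter of $K^\alpha\times\C^\times$ which fixes $x$ and satisfies
\[
[\fk^\alpha\cap\fk^{\nu\ge0},x]=V^\alpha\cap V^{\nu\ge0}.
\]
Then $\IC(\sL)$ occurs in $\Ind^\alpha_\nu\sB$ for some simple perverse sheaf $\sB$. The hypothesis holds if $\nu$ is adapted to $x$. It also holds if $\rO$ is open in $V^\alpha$ and $\nu$ is any cocharacter fixing $x$.
\end{lemm}
\begin{proof}
The last two assertions follow by taking weight spaces. We write the proof of the first for $\alpha=0$; in general, replace $(K,V)$ by $(K^\alpha,V^\alpha)$ throughout.

By hypothesis, $P^\nu x$ is open in $V^{\nu\ge0}$. Hence its image $\rO'=K^\nu x$ under $p$ is open in $V^\nu$. Put $\sB=\IC(\sL|_{\rO'})$, a semisimple perverse sheaf. The local systems $p^*(\sL|_{\rO'})$ and $\sL$ agree on $P^\nu x$. Indeed, an element $z\in Z_{P^\nu}(x)$ acts on their common stalk through $\lim_{t\to0}\nu(t)z\nu(t)^{-1}$ and through $z$ respectively, and these lie in the same component of $Z_K(x)$. So $p^*\sB$ is a shift of the intersection complex of $\sL|_{P^\nu x}$. It therefore agrees with a shift of $\sL$ on the open subset $\rO\cap V^{\nu\ge0}$ of the smooth variety $V^{\nu\ge0}$.

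It follows that $\Ind_\nu\sB$ is supported on $\overline\rO$ and restricts on $\rO$ to a shift of $\pi_*\pi^*\sL$, where $\pi:K\times^{P^\nu}(\rO\cap V^{\nu\ge0})\to\rO$ is the action map. Since $\pi$ is surjective, $\sL$ embeds into $\mathscr H^0(\pi_*\pi^*\sL)$. As $\Ind_\nu\sB$ is semisimple, $\IC(\sL)$ occurs in it. Finally, replace $\sB$ by a suitable simple summand.
\end{proof}

\subsection{Existence of cuspidal data}
A cocharacter $\nu$ of $K^\alpha\times\C^\times$ is called \emph{$\alpha$-trivial} if it acts trivially on both $K^\alpha$ and $V^\alpha$.

\begin{defi}\label{defi:cusp}
A \emph{datum} is a pair $(\alpha,\sA)$, where $\alpha$ has non-zero level and $\sA$ is a simple $K^\alpha$-equivariant perverse sheaf on $V^\alpha$. It is \emph{cuspidal} if $\sA$ occurs in $\Ind^\alpha_\nu\sB$, with $\sB$ simple, only when $\nu$ is $\alpha$-trivial.
\end{defi}

Observe that cuspidality depends only on the triplet $(K^\alpha,V^\alpha,\sA)$.

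\begin{prop}\label{prop:exist}
Let $\sF$ be a simple bi-orbital sheaf on $V$. There are cuspidal data $(\alpha,\sA)$ of positive level and $(\beta,\sB)$ of negative level such that $\sF$ occurs in both $\Ind_\alpha\sA$ and $\Ind_\beta\sB$.
\end{prop}
\begin{proof}
By Lemmas~\ref{lemm:JM} and~\ref{lemm:occur}, $\sF$ occurs in the induction of a datum of level $2$. Applying this to $\FS(\sF)$ and using \eqref{eq:FS}, we see that $\sF$ also occurs in the induction of a datum of level $-2$.

Fix a sign. Among the data $(\alpha,\sA)$ with level of that sign such that $\sF$ occurs in $\Ind_\alpha\sA$, choose one which minimises $\dim K^\alpha+\dim V^\alpha$. If $\sA$ occurs in $\Ind^\alpha_\nu\sC$ with $\sC$ simple, then $\sF$ occurs in $\Ind_{N\alpha+\nu}\sC$ for $N\gg0$, by \eqref{eq:trans}. The level of $N\alpha+\nu$ has the chosen sign, so minimality forces $\nu$ to be $\alpha$-trivial.
\end{proof}

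\subsection{Cleanness}

\begin{prop}\label{prop:clean}
Let $(\alpha,\sA)$ be a cuspidal datum. Write $\sA=\IC(\sL)$, where $\sL$ is a local system on an orbit $j:\rO\hookrightarrow V^\alpha$, and let $x\in\rO$. Then:
\begin{enumerate}
\item every cocharacter of $K^\alpha\times\C^\times$ adapted to $x$ is $\alpha$-trivial, and $\rO$ is the open orbit of $V^\alpha$;
\item $\Hom^\bullet_{K^\alpha}(\sL,\sL')$ is even for every irreducible local system $\sL'$ on $\rO$, and it vanishes if $\sL'\not\cong\sL$;
\item $\sA\cong j_!\sL[\dim\rO]\cong j_*\sL[\dim\rO]$;
\item $\Res^\alpha_\nu\sA=0$ and $\Res^\alpha_\nu\DD\sA=0$ whenever $\nu$ is not $\alpha$-trivial.
\end{enumerate}
\end{prop}
\begin{proof}
An adapted cocharacter is $\alpha$-trivial by Lemma~\ref{lemm:occur}. Lemma~\ref{lemm:JM} then gives $[\fk^\alpha,x]=V^\alpha$, whence (i).

Put $Z=Z_{K^\alpha}(x)$. Since $\rO$ is open, Lemma~\ref{lemm:occur} shows that every cocharacter of $Z$ is $\alpha$-trivial. Thus a maximal torus $S$ of $Z$ is central in $Z$. The ring $\rH^\bullet_{Z^\circ}(\mathrm{pt})$ embeds into $\rH^\bullet_S(\mathrm{pt})$, so it is even and $Z/Z^\circ$ acts trivially on it. Therefore
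\[
\Hom^\bullet_{K^\alpha}(\sL,\sL')
\cong\bigl(\rH^\bullet_{Z^\circ}(\mathrm{pt})\otimes\Hom(\sL_x,\sL'_x)\bigr)^{Z/Z^\circ}
=\rH^\bullet_{Z^\circ}(\mathrm{pt})\otimes\Hom_Z(\sL_x,\sL'_x),
\]
which proves (ii).

Suppose that $\nu$ is not $\alpha$-trivial and that $\sB$ is a simple perverse sheaf on $V^\alpha\cap V^\nu$. The complex $\Ind^\alpha_\nu\sB$ is semisimple and $\sA$ does not occur in it. Its restriction to the open orbit is thus a sum of shifts of irreducible local systems other than $\sL$. By \eqref{eq:adj} and (ii),
\[
\Hom^\bullet(\Res^\alpha_\nu j_!\sL,\sB)\cong\Hom^\bullet(\sL,j^*\Ind^\alpha_\nu\sB)=0 .
\]
The simple perverse sheaves generate the derived category, so $\Res^\alpha_\nu j_!\sL=0$.

Put $\sE=\DD(j_!\sL)=j_*\DD\sL$. As $\alpha$ fixes $V^\alpha$ and has non-zero level, a positive multiple of $\nu$ acts on $V^\alpha$ like a cocharacter of $K^\alpha$. Braden's theorem therefore applies, and the vanishing just proved for $-\nu$ gives $\Res^\alpha_\nu\sE=0$.

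Now let $\sC$ be a simple perverse sheaf supported on $V^\alpha\setminus\rO$. It occurs in some $\Ind^\alpha_\nu\sB$ with $\nu$ adapted to a point of a non-open orbit. Such a $\nu$ is not $\alpha$-trivial, by Lemma~\ref{lemm:JM}. Hence $\Hom^\bullet(\sE,\sC)=0$ by \eqref{eq:adj}. By d\'evissage, $\sE$ has no non-zero morphism to a complex supported on $V^\alpha\setminus\rO$, so its restriction to $V^\alpha\setminus\rO$ vanishes. Thus $j_!\DD\sL\cong j_*\DD\sL$, and (iii) follows by duality. In view of (iii), the vanishing of $\Res^\alpha_\nu j_!\sL$ and of $\Res^\alpha_\nu\sE$ is (iv).
\end{proof}

\section{Factorisation of morphisms}
The goal of this section is Theorem~\ref{theo:fact}. We fix a maximal torus $T\subseteq K$, with Weyl group $W$. All cocharacters in this section take values in $T\times\C^\times$.

\subsection{Correspondences}\label{subsec:corr}
We recall the usual formalism of convolution, cf.\ \cite[\S8.6]{CG}. Let $\sA\in\Db_{K^\alpha}(V^\alpha)$ and $\sB\in\Db_{K^\beta}(V^\beta)$. Consider a $K$-variety $Z$ with an equivariant map $(a,b):Z\to X^\alpha\times X^\beta$. We use the same letters for the products of $a$ and $b$ with $\id_V$, and we put
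\[
\Phi_Z=b_!a^*,\qquad \bH(Z)=\Hom^\bullet_K(\Phi_Z\widetilde\sA,\widetilde\sB).
\]
Base change gives $\Phi_{X^\alpha\times X^\beta}=\pi_\beta^*\pi_{\alpha*}$, so that
\[
\bH(X^\alpha\times X^\beta)=\Hom^\bullet_K(\Ind_\alpha\sA,\Ind_\beta\sB).
\]
For a proper equivariant map $f:Z'\to Z$, the morphism $\id\to f_*f^*$ induces a \emph{direct image} $f_*:\bH(Z')\to\bH(Z)$. For an open embedding $j:Z'\hookrightarrow Z$, the morphism $j_!j^*\to\id$ induces a \emph{restriction} $\bH(Z)\to\bH(Z')$. Direct images commute with restrictions. For $Z'\subseteq Z$ closed and $K$-stable, there is a long exact sequence
\begin{equation}\label{eq:les}
\cdots\to\bH^n(Z')\to\bH^n(Z)\to\bH^n(Z\setminus Z')\to\bH^{n+1}(Z')\to\cdots .
\end{equation}

Let $\Omega_{\alpha\beta}=K/(P^\alpha\cap P^\beta)$ be the orbit of the base point of $X^\alpha\times X^\beta$. The map $b:\Omega_{\alpha\beta}\to X^\beta$ is smooth, say of relative dimension $e$, and $L=K^\alpha\cap K^\beta$ is a Levi factor of $P^\alpha\cap P^\beta$. Using $b^!=b^*[2e]$ and restricting to the base point, we obtain
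\begin{equation}\label{eq:orbit}
\bH(\Omega_{\alpha\beta})\cong\Hom^{\bullet+2e}_L(\Inf_\alpha\sA,\Inf_\beta\sB).
\end{equation}
By the Bruhat decomposition, every $K$-orbit in $X^\alpha\times X^\beta$ takes this form after $(\beta,\sB)$ is replaced by its conjugate under some $w\in W$.

Suppose we are given a third cocharacter $\gamma$ with a complex on $V^\gamma$, and varieties $Z_1\to X^\alpha\times X^\gamma$ and $Z_2\to X^\gamma\times X^\beta$. Base change gives $\Phi_{Z_2}\Phi_{Z_1}\cong\Phi_{Z_1\times_{X^\gamma}Z_2}$. For $u_1\in\bH(Z_1)$ and $u_2\in\bH(Z_2)$, define
\[
u_2*u_1=u_2\circ\Phi_{Z_2}(u_1)\in\bH(Z_1\times_{X^\gamma}Z_2).
\]
The base change isomorphism is compatible with $\id\to f_*f^*$ and $j_!j^*\to\id$. Hence $*$ commutes with direct images and with restrictions in each variable. We need to identify it in two cases.
\begin{enumerate}[label=(\alph*)]
\item Let $Z_1=X^\alpha\times X^\gamma$ and $Z_2=X^\gamma\times X^\beta$, so that $u_1,u_2$ correspond to morphisms $\varphi_1,\varphi_2$ between induced complexes. Then $\varphi_2\varphi_1$ is the direct image of $u_2*u_1$ along $X^\alpha\times X^\gamma\times X^\beta\to X^\alpha\times X^\beta$. Indeed, $\varphi_1=\pi_{\gamma*}(u_1)\circ\eta$, where $\eta$ is the unit of $\pi_\gamma^*\dashv\pi_{\gamma*}$, and $\pi_\beta^*\eta$ is the morphism which defines this direct image.
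\item Let $Z_1=\Omega_{\alpha\gamma}$ and $Z_2=\Omega_{\gamma\beta}$. Assume that $K^\alpha=K^\gamma=K^\beta=L$ and that $Z_1\times_{X^\gamma}Z_2\to\Omega_{\alpha\beta}$ is an isomorphism. Then \eqref{eq:orbit} identifies $*$ with composition in $\Db_L(V)$. Indeed, view each $u_i$ as a morphism $a_i^*(-)\to b_i^!(-)=b_i^*(-)[2e_i]$. The trace of a smooth map commutes with base change, so $u_2*u_1$ is the composite of the inverse images of these two morphisms on the fibre product. It remains to restrict to the base point.
\end{enumerate}

\subsection{Vanishing and parity}

\begin{lemm}\label{lemm:parity}
Let $(\alpha,\sA)$ be a cuspidal datum.
\begin{enumerate}
\item If $\beta$ is not $\alpha$-trivial, then $\bH(\Omega_{\alpha\beta})=0$ for every complex $\sB$.
\item If $(\beta,\sB)$ is a cuspidal datum, then $\bH(\Omega_{\alpha\beta})$ is even. It vanishes unless $K^\alpha=K^\beta$ and $V^\alpha=V^\beta$.
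\end{enumerate}
\end{lemm}
\begin{proof}
By \eqref{eq:orbit} and adjunction, $\bH(\Omega_{\alpha\beta})$ is an even shift of $\Hom^\bullet_L(\Res_\beta\Inf_\alpha\sA,\sB)$. The decomposition $V=V^\alpha\oplus V^{\alpha>0}\oplus V^{\alpha<0}$ is $\beta$-stable. With respect to it, $\Inf_\alpha\sA=\sA\boxtimes\C\boxtimes\delta_0$, where $\delta_0$ is the skyscraper sheaf at the origin. By the K\"unneth formula, $\Res_\beta\Inf_\alpha\sA$ is an external product with first factor $\Res^\alpha_\beta\sA$. Proposition~\ref{prop:clean}(iv) now gives (i).

For (ii), Verdier duality identifies the right-hand side of \eqref{eq:orbit} with a shift of $\Hom^\bullet_L(\Inf_\beta\DD\sB,\Inf_\alpha\DD\sA)$. By the same argument, this vanishes unless $\alpha$ is $\beta$-trivial. We may thus assume that each cocharacter is trivial for the other, that is, $K^\alpha=K^\beta$ and $V^\alpha=V^\beta$. Then
\[
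\Res_\beta\Inf_\alpha\sA\cong\sA\otimes\rH^\bullet_c(V^{\alpha>0}\cap V^{\beta>0})\,[2\dim V^{\beta>0}]
\]
is an even shift of $\sA$. Finally, $\Hom^\bullet_L(\sA,\sB)$ is even by Proposition~\ref{prop:clean}(i)--(iii).
\end{proof}

\begin{coro}\label{coro:parity}
Let $(\alpha,\sA)$ be a cuspidal datum.
\begin{enumerate}
\item If no $W$-conjugate of $\beta$ is $\alpha$-trivial, then $\Res_\beta\Ind_\alpha\sA=0$.
\item If $(\beta,\sB)$ is a cuspidal datum, the restriction $\bH(\overline\Omega)\to\bH(\Omega)$ is surjective for every $K$-orbit $\Omega\subseteq X^\alpha\times X^\beta$.
\end{enumerate}
\end{coro}
\begin{proof}
We use \eqref{eq:les} and induction on the number of orbits. In case (i), we find that $\Hom^\bullet_K(\Ind_\alpha\sA,\Ind_\beta\sB)=0$ for all $\sB$; take $\sB=\Res_\beta\Ind_\alpha\sA$ and apply \eqref{eq:adj}. In case (ii), we find that $\bH(Z)$ is even for every locally closed $K$-stable subset $Z$, so the connecting maps in \eqref{eq:les} vanish.
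\end{proof}

\subsection{Crossing level zero}

\begin{theo}\label{theo:fact}
Let $(\alpha,\sA)$ and $(\beta,\sB)$ be cuspidal data of levels $c>0$ and $-c'<0$. For $w\in W$, consider the cocharacter of level zero
\[
\mu_w=c'\alpha+c\,w\beta .
\]
Every morphism $\Ind_\alpha\sA\to\Ind_\beta\sB[n]$ is a finite sum of morphisms, each of which factors through $\Ind_{\mu_w}\sC$ for some $w\in W$ and some complex $\sC$.
\end{theo}
\begin{proof}
Let $J\subseteq\bH(X^\alpha\times X^\beta)$ be the span of the morphisms which factor in this way. It suffices to prove the following assertion.
\begin{quote}
$(\dagger)$ For every $K$-orbit $\Omega\subseteq X^\alpha\times X^\beta$, each homogeneous $u\in\bH(\Omega)$ is the restriction of an element of $\bH(\overline\Omega)$ whose direct image lies in $J$.
\end{quote}
Indeed, let $Z$ be closed and $K$-stable, and let $\Omega$ be an orbit which is open in $Z$. By $(\dagger)$ and \eqref{eq:les}, the image of $\bH(Z)$ is contained in the sum of $J$ and the image of $\bH(Z\setminus\Omega)$. Induction on the number of orbits shows that it lies in $J$.

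To prove $(\dagger)$, we may conjugate $(\beta,\sB)$ so that $\Omega=\Omega_{\alpha\beta}$, and we may assume that $u\ne0$. Lemma~\ref{lemm:parity} then gives $K^\alpha=K^\beta=L$ and $V^\alpha=V^\beta$. Put $\mu=c'\alpha+c\beta$ and $\gamma=N\mu+\alpha$ with $N\gg0$. By \eqref{eq:trans},
\[
K^\gamma=L,\qquad V^\gamma=V^\alpha,\qquad \Ind_\gamma\sA\cong\Ind_\mu(\Ind^\mu_\alpha\sA).
\]
In particular, $(\gamma,\sA)$ is a cuspidal datum, and morphisms which factor through a shift of $\Ind_\gamma\sA$ lie in $J$. Since $\gamma$ is a combination of $\alpha$ and $\beta$ with positive coefficients, we have
\begin{equation}\label{eq:convex}
Y^{\alpha>0}\cap Y^{\beta>0}\subseteq Y^{\gamma>0}
=(Y^{\gamma>0}\cap Y^{\alpha>0})+(Y^{\gamma>0}\cap Y^{\beta>0})
\qquad\text{for } Y=\fk \text{ and } Y=V .
\end{equation}

\smallskip\noindent
\emph{Step 1} (composing the orbits). Put $\Omega_1=\Omega_{\alpha\gamma}$, $\Omega_2=\Omega_{\gamma\beta}$ and $\widetilde\Omega=\Omega_1\times_{X^\gamma}\Omega_2$. The group $U^\gamma$ is the product of its root subgroups in any order. So \eqref{eq:convex} for $Y=\fk$ yields
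\[
P^\gamma=(P^\gamma\cap P^\alpha)(P^\gamma\cap P^\beta),\qquad P^\alpha\cap P^\beta\subseteq P^\gamma .
\]
The first relation says that $\widetilde\Omega$ is a single $K$-orbit. The second says that it maps isomorphically onto $\Omega$.

Let $\widetilde Z=\overline\Omega_1\times_{X^\gamma}\overline\Omega_2$. It is a bundle over $X^\gamma$ whose fibre is a product of two closures of $P^\gamma$-orbits. Hence it is projective and irreducible, and $\widetilde\Omega$ is open and dense in it. We obtain a proper map $f:\widetilde Z\to\overline\Omega$. The orbits in $\widetilde Z\setminus\widetilde\Omega$ have dimension less than $\dim\Omega$, so $f^{-1}(\Omega)=\widetilde\Omega$.

\smallskip\noindent
\emph{Step 2} (factorising on the orbit). Write $R_\alpha=V^{\alpha>0}$, and define $R_\beta$ and $R_\gamma$ likewise. These are subspaces of the sum $V'$ of the non-zero weight spaces of $\alpha$. On $V=V^\alpha\oplus V'$, we have $\Inf_\alpha\sA=\sA\boxtimes\C_{R_\alpha}$ and $\Inf_\gamma\sA=\sA\boxtimes\C_{R_\gamma}$. Consider the morphism in $\Db_L(V')$
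\[
\rho:\ \C_{R_\alpha}\longrightarrow\C_{R_\alpha\cap R_\gamma}\longrightarrow\C_{R_\gamma}[2k],
\]
given by restriction followed by the Gysin map, where $k$ is the codimension of $R_\alpha\cap R_\gamma$ in $R_\gamma$.

Restrict $\rho$ to $R_\beta$. By the inclusion in \eqref{eq:convex}, the first arrow becomes the identity of $\C_{R_\alpha\cap R_\beta}$. By the equality in \eqref{eq:convex}, the subspaces $R_\alpha\cap R_\gamma$ and $R_\beta\cap R_\gamma$ are transverse in $R_\gamma$. So the second arrow becomes the Gysin map of $R_\alpha\cap R_\beta\subseteq R_\gamma\cap R_\beta$. The Gysin map of a linear inclusion induces an isomorphism on compactly supported cohomology. Consequently, $\Res_\beta(\id_\sA\boxtimes\rho)$ is an isomorphism.

By adjunction, every morphism in $\Db_L(V)$ from $\Inf_\alpha\sA$ to a shift of $\Inf_\beta\sB$ factors through
\[
\id_\sA\boxtimes\rho:\Inf_\alpha\sA\to\Inf_\gamma\sA[2k].
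\]
By Step 1 and \S\ref{subsec:corr}(b), we can therefore write $u=u_2*u_1$ with homogeneous $u_1\in\bH(\Omega_1)$ and $u_2\in\bH(\Omega_2)$.

\smallskip\noindent
\emph{Step 3} (extending to the closures). By Corollary~\ref{coro:parity}(ii), each $u_i$ extends to a homogeneous $\bar u_i\in\bH(\overline\Omega_i)$. Put $\bar u=f_*(\bar u_2*\bar u_1)\in\bH(\overline\Omega)$. Since $f^{-1}(\Omega)=\widetilde\Omega$, the restriction of $\bar u$ to $\Omega$ is $u_2*u_1=u$. By \S\ref{subsec:corr}(a), the direct image of $\bar u$ in $\bH(X^\alpha\times X^\beta)$ is the composite of the morphisms defined by $\bar u_1$ and $\bar u_2$. This composite factors through a shift of $\Ind_\gamma\sA$, so it lies in $J$. This proves $(\dagger)$.
\end{proof}

\section{Characterisation of bi-orbital sheaves}
We now deduce Theorem~\ref{theo:A}. There are two cases, according to whether or not the cocharacter of a cuspidal datum can be moved in a direction which is not central in $G$.

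\subsection{Main theorem}

\begin{theo}\label{theo:main}
Let $\sF$ be a simple $K$-equivariant perverse sheaf on $V$ with nilpotent support. The following conditions are equivalent:
\begin{enumerate}
\item $\sF$ is bi-orbital;
\item there are a $\theta$-stable parabolic subgroup $Q\subseteq G$, a $\theta$-stable Levi factor $M\subseteq Q$ and a supercuspidal pair $(\rO,\sS)$ on $\fm_\ud$ such that $\IC(\sS)$ is bi-orbital and $\sF$ occurs in $\Ind^{\fg_\ud}_{\fq_\ud}\IC(\sS)$.
\end{enumerate}
\end{theo}

The complex in (ii) is semisimple, so occurring in it is the same as being a direct summand of its perverse cohomology. The proof is given in \S\ref{subsec:proof}.

\subsection{The supercuspidal case}

\begin{prop}\label{prop:super}
Let $(\alpha,\sA)$ be a cuspidal datum of level $c>0$. Assume that every $\alpha$-trivial cocharacter of level zero is central in $G$. Then every simple perverse sheaf $\sF$ which occurs in $\Ind_\alpha\sA$ is of the form $\IC(\sS)=j_!\sS[\dim\rO]$ for a supercuspidal pair $(\rO,\sS)$.
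\end{prop}
\begin{proof}
Let $x$ lie in the open orbit of $V^\alpha$, and let $\nu$ be a cocharacter of $K^\alpha\times\C^\times$ adapted to $x$. By Proposition~\ref{prop:clean}(i), the cocharacter $c\nu-2\alpha$ is $\alpha$-trivial. It has level zero, so it is central in $G$. Hence $c\nu$ and $2\alpha$ act in the same way on $\fk$ and on $V$, and Lemma~\ref{lemm:JM} gives $[\fk^{\alpha>0},x]=V^{\alpha>0}$. The orbit $U^\alpha x$ is therefore open in $x+V^{\alpha>0}$. It is also closed, being an orbit of a unipotent group in an affine variety. It follows that
\[
K^\alpha x+V^{\alpha>0}=P^\alpha x\subseteq\rO:=Kx .
\]
By Proposition~\ref{prop:clean}(iii), the stalks of $\Inf_\alpha\sA$ vanish outside this set. By proper base change, those of $\Ind_\alpha\sA$ vanish outside $\rO$. Thus $\sF=j_!\sS[\dim\rO]$ for an irreducible local system $\sS$ on $\rO$.

Let $\mu$ be a cocharacter of $K$ which is not central in $G$. After conjugating $\mu$, we may assume that $\alpha$ and $\mu$ take values in $T\times\C^\times$ for a maximal torus $T$ of $K$. No $W$-conjugate of $\mu$ is central in $G$, so none is $\alpha$-trivial. Corollary~\ref{coro:parity}(i) gives $\Res_\mu\Ind_\alpha\sA=0$. Hence $\Res_\mu j_!\sS=0$, and $(\rO,\sS)$ is supercuspidal.
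\end{proof}

\subsection{The inductive step}

\begin{prop}\label{prop:step}
Let $\sF$ be a simple bi-orbital sheaf on $V$. Then $\sF$ is the intersection complex of a supercuspidal pair, or $\sF$ occurs in $\Ind_\mu\sC$ for a cocharacter $\mu$ of $K$ which is not central in $G$ and a simple bi-orbital sheaf $\sC$ on $V^\mu$.
\end{prop}
\begin{proof}
Take cuspidal data $(\alpha,\sA)$ and $(\beta,\sB)$, of levels $c>0$ and $-c'<0$, as in Proposition~\ref{prop:exist}. After conjugation, $\alpha$ and $\beta$ take values in $T\times\C^\times$. By Proposition~\ref{prop:super}, we may assume that some $\alpha$-trivial cocharacter $\sigma$ of level zero is not central in $G$. Being central in $K^\alpha$, it takes values in $T$.

For $N\gg0$, replacing $\alpha$ by $N\alpha+\sigma$ changes neither $(K^\alpha,V^\alpha)$ nor $\Ind_\alpha\sA$, by \eqref{eq:trans}. The cocharacters of Theorem~\ref{theo:fact} then become
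\[
\mu_w=N(c'\alpha+c\,w\beta)+c'\sigma .
\]
Since $\sigma$ is not central in $G$, each of them is central for at most one value of $N$. We fix $N\gg0$ such that none of them is central.

The identity of $\sF$ factors through a morphism from a shift of $\Ind_\alpha\sA$ to a shift of $\Ind_\beta\sB$. By Theorem~\ref{theo:fact}, it is a sum of endomorphisms, each factoring through a complex induced along some $\mu_w$. As $\End(\sF)=\C$, one of them is invertible. We thus have a split monomorphism $\sF\to\Ind_\mu\sE$ for some $\mu=\mu_w$ and some complex $\sE$. By adjunction it factors through the unit $\sF\to\Ind_\mu\Res_\mu\sF$, so the unit is also a split monomorphism.

By Lemma~\ref{lemm:preserve}, $\Res_\mu\sF$ is an iterated extension of shifts of simple bi-orbital sheaves. The long exact sequences of perverse cohomology show that, for one of these sheaves $\sC$, the sheaf $\sF$ is a constituent of the perverse cohomology of $\Ind_\mu\sC$. Since $\Ind_\mu\sC$ is semisimple, $\sF$ occurs in it.
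\end{proof}

\subsection{Proof of Theorem~\ref{theo:main}}\label{subsec:proof}
The implication (ii)$\Rightarrow$(i) follows from Lemma~\ref{lemm:preserve}. We prove (i)$\Rightarrow$(ii) by induction on $\dim G$, using Proposition~\ref{prop:step}.

If $\sF$ is the intersection complex of a supercuspidal pair, take $Q=M=G$. Otherwise, $\sF$ occurs in $\Ind_\mu\sC$, where $G'=Z_G(\mu)$ is a proper $\theta$-stable Levi subgroup and $\sC$ is a simple bi-orbital sheaf on $\fg'_\ud=V^\mu$. Apply the induction hypothesis to $G'$. By \S\ref{subsec:parab}, it provides a cocharacter $\mu'$ of $K^\mu$ and a supercuspidal pair $(\rO,\sS)$ for $M=Z_{G'}(\mu')$ such that $\IC(\sS)$ is bi-orbital and $\sC$ occurs in $\Ind^\mu_{\mu'}\IC(\sS)$. For $N\gg0$, we have $Z_G(N\mu+\mu')=M$, and $\sF$ occurs in $\Ind_{N\mu+\mu'}\IC(\sS)$ by \eqref{eq:trans}. The parabolic subgroup $Q$ defined by $N\mu+\mu'$ satisfies (ii).\qed

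\end{document}
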